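\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\age}{age}

\title{The Torelli problem for parabolic bundles\\ in every genus}
\author{Claude}
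\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a moduli space of parabolic bundles with full flags, fixed determinant and generic weights either determines the pointed curve or is a moduli space of quiver representations. In the first case we find all isomorphisms between such spaces, with no restriction on the genus or the rank.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $D=\{z_1,\dots,z_n\}$ be a set of $n\ge1$ points of $C$. We write $N$ for the moduli space of stable parabolic bundles on $(C,D)$ of rank $r\ge2$, with full flags and fixed determinant. The weights are always generic and $N$ is always assumed non-empty, so that $N$ is a smooth projective variety. The \emph{Torelli problem} asks whether $N$ determines $(C,D)$. Its refined form asks for all isomorphisms between two such varieties.

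A parabolic bundle can be transported along an isomorphism of pointed curves, tensored with a line bundle, modified by a Hecke transformation at a marked point, or dualized. Compositions of these operations are called \emph{basic transformations}. Balaji, del Ba\~no and Biswas \cite{BBB} proved a Torelli theorem in rank two for small weights and $g\ge2$. For arbitrary rank and generic weights, Alfaya and G\'omez \cite{AG} proved the Torelli theorem for $g\ge4$, and showed that every isomorphism is basic for $g\ge6$.

In genus zero and one, the known results concern small rank. For rank two on $\bP^1$, Torelli theorems and automorphism groups for certain weights are due to Biswas, Holla and Kumar \cite{BHK} and to Araujo, Fassarella, Kaur and Massarenti \cite{AFKM}. Fassarella and Justo \cite{FJ} treat rank two on an elliptic curve; see also \cite{AKL} for an elliptic curve with one marked point. The answer in these genera has to depend on the weights. For instance, when $g=0$ and the weights are small, $N$ is a quotient of a product of flag varieties and does not see the marked points \cite{Bauer,Manon}.

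We solve the problem in all cases. The answer is governed by the Picard number $\rho(N)$, which is at most $n(r-1)+1$.

\begin{theorem}\label{th:main}
Let $g\ge0$, $n\ge1$ and $r\ge2$.
\begin{enumerate}
\item Suppose that $\rho(N)=n(r-1)+1$. Let $N'$ be a moduli space of the same kind, of rank $r'$ on a pointed curve $(C',D')$. Then every isomorphism $N\to N'$ is a basic transformation. In particular, $N\cong N'$ implies $r=r'$ and $(C,D)\cong(C',D')$.
\item Suppose that $\rho(N)\le n(r-1)$. Then $g\le1$. If $g=1$, then $N$ is the $n$-th power of the full flag variety $\Fl_r$. If $g=0$, then $N$ is a moduli space of stable representations of an acyclic quiver, and its isomorphism class does not change when the marked points move.
\end{enumerate}
The first case occurs for some weights if and only if $(2g-2+n)(r-1)\ge3$.
\end{theorem}

Thus the refined Torelli theorem holds for all generic weights when $g\ge2$. In lower genus it holds unless $N$ has lost all information on the moduli of $(C,D)$. Partial flags and non-generic weights are outside the scope of the theorem.

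Let $\bX$ be the orbifold curve with a point of order $r$ over each $z_i$. Tensor products and Hecke transformations together form the group $\Pic\bX$.

\begin{corollary}\label{cr:aut}
Suppose that $\rho(N)=n(r-1)+1$. Then $\Aut N$ is finite. It is the subgroup of
$$
\Pic\bX\rtimes\bigl(\Aut(C,D)\times\{\pm1\}\bigr)
$$
preserving the set of stable bundles with the given determinant. Here $-1$ is the duality, and the factor $\{\pm1\}$ is omitted if $r=2$.
\end{corollary}

The proof of the first part uses the Hitchin system on $T^*N$. The idea of following an isomorphism on Prym varieties is due to Kouvidakis and Pantev \cite{KP}. That of recovering the curve from the discriminant is due to Hwang and Ramanan \cite{HR}, and was developed in \cite{BGM,AG}. In low genus there are too few Higgs fields to reconstruct the endomorphism bundle from them, as is done in \cite{BGM,AG}. Instead, we read off the critical values of the characteristic polynomial from a general slice of the discriminant, and then use the periods of the Liouville form. For the second part, we regard a divisor of unstable bundles as a stability condition whose moduli space is a point. In genus zero, such divisors are related to rigid local systems by work of Belkale \cite{Belkale}.

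Sections \ref{sc:orbifold} and \ref{sc:pic} collect the facts we need on parabolic bundles and on line bundles over their moduli stack. In Section \ref{sc:quiver}, we prove the second part of Theorem \ref{th:main}. In Section \ref{sc:existence}, we determine when the first case occurs. Section \ref{sc:hitchin} reviews spectral curves, and Section \ref{sc:functions} computes the ring of functions on $T^*N$. In Section \ref{sc:discriminant}, we describe slices of the discriminant, and in Section \ref{sc:base} we use them to determine the map induced on the Hitchin base. The proofs of Theorem \ref{th:main} and Corollary \ref{cr:aut} are completed in Section \ref{sc:isom}.

\section{Parabolic bundles and orbifold curves}\label{sc:orbifold}

We use the standard equivalence between parabolic sheaves and sheaves on orbifold curves \cite{MS,GL}. Let $w_i$ be the point of $\bX$ over $z_i$, so that $\cO(rw_i)=\cO(z_i)$. Near $z_i$, a coherent sheaf $E$ on $\bX$ amounts to a chain
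$$
\cdots\to E_{j}\to E_{j+1}\to\cdots,\qquad E_{j+r}=E_j(z_i),
$$
where $E_j$ is the push-forward of $E(jw_i)$ to $C$. A \emph{parabolic bundle} will mean a vector bundle of rank $r$ on $\bX$ for which all quotients $E_{j+1}/E_j$ have length one. Equivalently, its fiber at each $w_i$ is the regular representation of the stabilizer. Basic transformations take the form
$$
E\mapsto A\otimes\sigma_*E\qquad\text{or}\qquad E\mapsto A\otimes\sigma_*E^\vee,
$$
where $\sigma\colon(C,D)\to(C',D')$ is an isomorphism and $A\in\Pic\bX'$.

The category of coherent sheaves on $\bX$ is hereditary, with dualizing sheaf $\omega=K_C\bigl((r-1)\sum_iw_i\bigr)$. For $j\in\bZ/r$, let $S_{ij}$ be the simple sheaf at $w_i$ whose chain is non-zero only in the positions congruent to $j$. For fixed $i$, the Ext-quiver of these $r$ sheaves is an oriented cycle.

A system of \emph{weights} is a collection $\alpha=(\alpha_{ij})$ of positive numbers with $\sum_j\alpha_{ij}=1$ for each $i$. These are the gaps between consecutive weights in the sense of \cite{MS}. Stability is defined by the slope $\mu_\alpha=\deg_\alpha/\rk$, where
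$$
\deg_\alpha G=\deg G_0+\sum_{i=1}^n\sum_{j=1}^{r-1}\alpha_{ij}\operatorname{length}_{z_i}(G_j/G_0)
$$
for a vector bundle $G$ on $\bX$. This extends additively to all coherent sheaves, with $\deg_\alpha S_{ij}=\alpha_{ij}$. The weights are \emph{generic} if semistability implies stability. A basic transformation carries stability for generic weights to stability for suitably permuted generic weights.

Let $\cM$ be the stack of all parabolic bundles with an isomorphism from the determinant to a fixed line bundle. It is smooth and connected. Its stable locus is a gerbe with finite stabilizers over $N$, and there is a universal bundle on $\bX\times N$ because the flags are full. We set
$$
e=2g-2+n,\qquad m=\dim\cM=(g-1)(r^2-1)+\tfrac12nr(r-1).
$$

The Riemann--Roch formula for a vector bundle $V$ on $\bX$ reads
\begin{equation}\label{eq:RR}
\chi(V)=\deg V+(1-g)\rk V-\sum_i\age_{w_i}V,
\end{equation}
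where $\deg$ is the orbifold degree. Let $G$ and $G'$ be two different graded pieces of a filtration of a parabolic bundle by subbundles. Their fibers at $w_i$ have no character in common, so the ages of $G^\vee\otimes G'$ and of its dual add up to $\rk G\rk G'$. Hence
\begin{equation}\label{eq:sym}
\chi(G,G')+\chi(G',G)=-e\rk G\rk G'.
\end{equation}

\section{Line bundles on the moduli stack}\label{sc:pic}

Moving the lattice $E_j$ at $z_i$ between $E_{j-1}$ and $E_{j+1}$ gives a projective line through any given point of $\cM$. Write $\beta_{ij}$ for the degree of a line bundle on these lines.

\begin{theorem}[Laszlo and Sorger \cite{LS}]\label{th:LS}
The group $\Pic\cM$ is freely generated by the inverse determinant of cohomology and by $r-1$ graded pieces of the flag at each marked point. The degrees $\beta_{ij}$ identify it with the group of all $\beta\in\bZ^{nr}$ such that $\ell=\sum_j\beta_{ij}$ is independent of $i$.
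\end{theorem}

The case of an arbitrary determinant reduces to that of the trivial one by tensoring with an element of $\Pic\bX$. The \emph{level} $\ell$ is the exponent of the first generator. We write $\cL_\beta$ for the line bundle with degrees $\beta$.

Suppose that $\beta\ne0$ and that all $\beta_{ij}$ are non-negative. Deleting the terms with $\beta_{ij}=0$ from the chains gives an exact functor $E\mapsto\bar E$ to sheaves on an orbifold curve with smaller stabilizers. It sends a point of $\cM$ to a bundle with partial flags, and the non-zero numbers $\beta_{ij}/\ell$ are weights for such bundles. Let $\bar N$ be the corresponding moduli space of semistable bundles with fixed determinant.

\begin{theorem}[\cite{MS,Pauly,Teleman}]\label{th:GIT}
If a section of $\cL_\beta$ does not vanish at $E$, then $\bar E$ is semistable. In this case $\bar N$ is an irreducible projective variety, and on the locus where $\bar E$ is semistable, a positive power of $\cL_\beta$ is the pull-back of an ample line bundle on $\bar N$.
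\end{theorem}

A prime divisor of $\cM$ containing no $\alpha$-stable bundle will be called an \emph{unstable divisor}.

\begin{lemma}\label{lm:rho}
An unstable divisor $Z$ satisfies $\cO(Z)\cong\cL_\beta$ with all $\beta_{ij}\ge0$ and $\ell>0$. One has $\rho(N)\le n(r-1)+1$, with equality if and only if there is no unstable divisor.
\end{lemma}

\begin{proof}
The lines through a point outside $Z$ meet $Z$ non-negatively, so $\beta_{ij}\ge0$. Regular functions on $\cM$ are constant, since the stable locus is dense and $N$ is projective. Therefore $\cO(Z)$ is non-trivial and $\ell>0$. As $\cM$ is smooth, the Picard group of the stable locus is the quotient of $\Pic\cM$ by the classes of unstable divisors. It has the same rank as $\Pic N$, and the second assertion follows from Theorem \ref{th:LS}.
\end{proof}

\section{Unstable divisors and quivers}\label{sc:quiver}

\begin{proposition}\label{pr:quiver}
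If there is an unstable divisor, then the conclusions of Theorem \ref{th:main}(2) hold.
\end{proposition}

\begin{proof}
Let $Z$ be an unstable divisor and $\cO(Z)=\cL_\beta$. The equation of $Z$ vanishes nowhere on the stable locus. By Theorem \ref{th:GIT}, the assignment $E\mapsto\bar E$ defines a morphism $N\to\bar N$, under which an ample line bundle pulls back to a torsion line bundle. This morphism is therefore constant. It is also dominant, since forgetting parts of the flags is smooth and $\bar N$ is irreducible. Hence $\bar N$ is a single point. Let
$$
\bar E^{\mathrm{ps}}=\bigoplus_a\bar S_a^{\oplus m_a},\qquad m_a\ge1,
$$
be the corresponding polystable bundle, with the $\bar S_a$ stable and distinct.

Suppose that $g\ge1$. If $\bar E^{\mathrm{ps}}$ were decomposable, we could twist two summands by line bundles of degree zero while keeping the determinant fixed, and obtain infinitely many points of $\bar N$. So $\bar E^{\mathrm{ps}}$ is stable. Then $\dim\bar N$ is the sum of $(g-1)(r^2-1)$ and the dimensions of the partial flag varieties. It follows that $g=1$ and that the partial flags are trivial. Every point of $N$ is thus given by $n$ full flags on one fixed stable vector bundle. This makes $N$ an open subset of $(\Fl_r)^n$, and equality holds since $N$ is projective.

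Suppose that $g=0$. By Luna's slice theorem, $\bar N$ is \'etale locally isomorphic to the affine quotient of $\Ext^1(\bar E^{\mathrm{ps}},\bar E^{\mathrm{ps}})$ by $\Aut\bar E^{\mathrm{ps}}$. An oriented cycle in the Ext-quiver of the $\bar S_a$ would give a non-constant invariant, so this quiver is acyclic.

The functor $E\mapsto\bar E$ has a fully faithful exact left adjoint $\iota$, which fills each deleted position of a chain with the nearest retained term below it. Put $S_a=\iota\bar S_a$. For any $S_{ij}$ with $\beta_{ij}=0$, adjunction gives
$$
\Ext^*(S_a,S_b)=\Ext^*(\bar S_a,\bar S_b),\qquad \Ext^*(S_a,S_{ij})=0,
$$
and $\Hom(S_{ij},S_a)=0$ since $S_a$ is locally free. For each $i$ some $\beta_{ij}$ is positive, which breaks the cycle of simple sheaves at $w_i$. Consequently the sheaves $S_a$, together with the $S_{ij}$ for which $\beta_{ij}=0$, have only scalar endomorphisms, admit no morphisms to one another, and have an acyclic Ext-quiver $Q$. Their extension closure is an exact abelian subcategory \cite{Ringel}. Being hereditary, it is equivalent to the category of finite-dimensional representations of $Q$.

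Every $E\in N$ lies in this subcategory. Indeed, $\iota\bar E$ is an iterated extension of the $S_a$, and the cokernel of the injection $\iota\bar E\to E$ is an iterated extension of sheaves $S_{ij}$ with $\beta_{ij}=0$. The dimension vector $d$ is independent of $E$, because the Euler matrix of the simple objects is unitriangular and their classes are thus linearly independent.

The equivalence is given by tensoring with a projective generator, so it is defined in families. It preserves $\Hom$ and $\Ext^1$, and hence embeds the stack of representations of dimension $d$ as an open substack of the stack of sheaves. The linear form $\deg_\alpha-\mu_\alpha(E)\rk$ restricts to a stability condition for $Q$ in the sense of King \cite{King}, and each $E\in N$ is stable for it. So $N$ is open in the irreducible quasi-projective variety $M^{\mathrm s}(Q,d)$ of stable representations. Since $N$ is projective, we obtain $N=M^{\mathrm s}(Q,d)$.

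Finally, let the marked points move. The spaces $N$ form a smooth projective family over the connected configuration space. Our member is unirational, so its second Betti number equals $\rho(N)\le n(r-1)$. By Lemma \ref{lm:rho}, there is an unstable divisor for every configuration. It therefore suffices to show that the isomorphism class is locally constant near a configuration as above. The simple objects have no self-extensions and deform with the curve. The vanishing of morphisms between them is an open condition, and the Euler form then fixes the dimensions of $\Ext^1$. Thus $Q$ stays the same. The image of the projective variety $M^{\mathrm s}(Q,d)$ remains in the stable locus for nearby configurations, where it is open and closed. This proves the claim.
\end{proof}

\section{Weights without unstable divisors}\label{sc:existence}

\begin{proposition}\label{pr:existence}
If $e(r-1)\ge3$, then the unstable locus has codimension at least two for generic weights close to $\alpha_{ij}=1/r$. If $e(r-1)\le2$, then $N$ is a point, $\bP^1$, $\bP^1\times\bP^1$ or $\Fl_3$, and $\rho(N)\le n(r-1)$.
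\end{proposition}

\begin{proof}
Let $\mu$ be the orbifold slope, which belongs to the weights $1/r$. It takes a discrete set of values, so a subbundle $G\subset E$ that destabilizes for sufficiently close weights satisfies $\mu(G)\ge\mu(E)$. The fibers of $G^\vee\otimes E$ at the $w_i$ are multiples of the regular representation. With $G'=E/G$, formula \eqref{eq:RR} gives
$$
\chi(G,G')-\chi(G',G)=\chi(G,E)-\chi(E,G)=2\deg(G^\vee\otimes E)\le0.
$$
Together with \eqref{eq:sym}, this yields $-\chi(G,G')\ge e(r-1)/2$. The bundles containing a subbundle of the class of $G$ form a locus of codimension at least $-\chi(G,G')$, and the first assertion follows.

Now let $e(r-1)\le2$. Unless $(g,r,n)$ is $(1,2,2)$ or $(1,3,1)$, the dimension formula gives $m\le1$. Then $\rho(N)\le1\le n(r-1)$, and $N$ is a point or $\bP^1$ by Proposition \ref{pr:quiver}.

For $(1,2,2)$, we can arrange by Hecke transformations that $\deg E_0$ is odd and that $\alpha_{11}+\alpha_{21}\le1$. If $E_0$ is stable, then every line subbundle $G$ satisfies
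$$
\mu_\alpha(G)-\mu_\alpha(E)\le\tfrac12(-1+\alpha_{11}+\alpha_{21})\le0.
$$
For $(1,3,1)$, we can arrange that $\deg E_j=j$ and, dualizing if necessary, that $\alpha_{11}\ge\alpha_{12}$. If $E_1$ is stable, then a proper subbundle $G$ has $\deg G_0\le\deg G_1\le0$ and $\deg G_2\le1$, so that
$$
\mu_\alpha(G)\le\alpha_{12}\le\tfrac13(\alpha_{11}+2\alpha_{12})=\mu_\alpha(E).
$$
In both cases, all flags on a fixed stable bundle give points of $N$. We obtain an injective morphism $(\Fl_r)^n\to N$ between smooth projective varieties of the same dimension. It is an isomorphism, and $\rho(N)=n(r-1)$.
\end{proof}

\section{Spectral curves}\label{sc:hitchin}

From now on we assume $e(r-1)\ge3$ unless otherwise stated. The cotangent space of $N$ at $E$ is $H^0(\bX,\cEnd_0E\otimes\omega)$, where $\cEnd_0$ denotes traceless endomorphisms. The characteristic polynomial defines the \emph{Hitchin map}
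$$
h\colon T^*N\to B=\bigoplus_{k=2}^rB_k,\qquad
B_k=H^0(\bX,\omega^k)=H^0(C,L_k),
$$
where $L_k=K_C^k((k-1)D)$. It is equivariant for the action of $\bC^\times$ with weight $k$ on $B_k$. Since $\deg L_k=2g-2+e(k-1)$, we have $\dim B=m$. Moreover, $L_r$ is very ample, and $L_{r-1}$ is free from base points if $r\ge3$.

For $b=(s_2,\dots,s_r)\in B$, the \emph{spectral curve} $\pi\colon\Sigma_b\to C$ is the zero locus of
$$
p_b=y^r+s_2y^{r-2}+\dots+s_r
$$
in the total space of $K_C(D)$. It has a single point $\tilde z_i$ over $z_i$. It is smooth there if and only if $s_r(z_i)\ne0$, where $s_r$ is viewed as a section of $L_r$. If $p_b$ splits into coprime factors of degrees $r'$ and $r''$, the two resulting curves have intersection number
\begin{equation}\label{eq:three}
er'r''\ge3.
\end{equation}

Let $B^\circ$ be the set of $b$ for which $\Sigma_b$ is smooth. It contains $(0,\dots,0,s_r)$ for general $s_r$. For $b\in B^\circ$, the curve $\Sigma_b$ is totally ramified over $D$. Hence $\pi$ factors through a map $\varpi\colon\Sigma_b\to\bX$ with $\varpi^*\cO(w_i)=\cO(\tilde z_i)$. The tautological section $y$ embeds $\Sigma_b$ in the total space of $\omega$. In particular, $y$ defines a holomorphic $1$-form on $\Sigma_b$, and
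\begin{equation}\label{eq:push}
\varpi_*\cO_{\Sigma_b}=\bigoplus_{k=0}^{r-1}\omega^{-k}.
\end{equation}

By the spectral correspondence \cite{BNR}, the pairs $(E,\phi)$ with characteristic polynomial $p_b$ are exactly the pairs $(\varpi_*M,y)$ with $M\in\Pic\Sigma_b$. There is no freedom in the flags, since the residues are regular nilpotent. Fixing the determinant gives a torsor $P_b$ under the Prym variety of $\pi$. It has dimension $m$, and is connected because $\pi$ has a point of total ramification. The fiber $h^{-1}(b)$ is the open subset of $P_b$ on which $E$ is stable.

We identify $H^1(P_b,\bC)$ with the kernel of the trace on $H^1(\Sigma_b,\bC)$.

\begin{lemma}\label{lm:liouville}
The Liouville form $\lambda$ of $T^*N$ restricts on $h^{-1}(b)$ to the invariant form with class $[y]$. The Gauss--Manin derivatives of $[y]$ span $H^{1,0}(P_b)$.
\end{lemma}

\begin{proof}
A tangent vector $\xi\in H^1(\cO_{\Sigma_b})$ to $P_b$ deforms $E$ by its image in $H^1(\cEnd_0E)$. Thus $\lambda(\xi)=\tr(\phi\xi)$, which is the Serre pairing of $y$ and $\xi$.

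To differentiate $[y]$ in a direction $(\dot s_k)\in B$, move cycles avoiding the ramification points so that their images in $C$ stay fixed. The derivative is represented by
$$
\dot y=-\frac{\sum_k\dot s_ky^{r-k}}{\partial p_b/\partial y},
$$
which is a holomorphic form by adjunction in the total space of $\omega$. The map $(\dot s_k)\mapsto\dot y$ is injective, and $\dim B=\dim P_b$.
\end{proof}

Let $\eta$ denote the generic point of $B$.

\begin{lemma}\label{lm:picard}
The pull-back $\varpi^*$ is a bijection from $\Pic\bX$ to the group of $\bC(B)$-points of the Picard scheme of $\Sigma_\eta$.
\end{lemma}

\begin{proof}
The curve $\Sigma_\eta$ has the rational point $\tilde z_1$, so the group in question is $\Pic\Sigma_\eta$. As $L_r$ has no base points, the part of the universal spectral curve lying over $C\setminus D$ is an affine bundle over the total space of $K_C(D)|_{C\setminus D}$. Its Picard group is therefore $\Pic(C\setminus D)$. It follows that $\Pic\Sigma_\eta$ is generated by $\pi^*\Pic C$ and the points $\tilde z_i$, which proves surjectivity.

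If $\varpi^*A$ is trivial, then $\deg A=0$ and $A\otimes\varpi_*\cO$ has a non-zero section. Since $\deg\omega>0$, formula \eqref{eq:push} shows that $A$ itself has a non-zero section. So $A$ is trivial.
\end{proof}

\section{Functions on the cotangent bundle}\label{sc:functions}

Let $R(N)$ be the graded ring of regular functions on $T^*N$. The first lemma below follows Laumon \cite{Laumon}. The second is a form of the dimension estimates of Beilinson--Drinfeld and Soibelman \cite{Soibelman}, with the constant that we need.

\begin{lemma}\label{lm:verystable}
For general $E\in N$, the map $h\colon T_E^*N\to B$ is finite and surjective.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component of $h^{-1}(0)$. On a smooth dense open subset of $Y$, the kernels of the powers of $\phi$ form a family of filtrations by subbundles. A tangent vector there deforms $E$ by a cocycle preserving the filtration, whose trace pairing with $\phi$ vanishes. So $\lambda$ vanishes on $Y$, and $\dim Y\le m$. As $Y$ is conical, it can dominate $N$ only if it is the zero section. For general $E$, the map $T_E^*N\to B$ is thus a weighted homogeneous map between spaces of dimension $m$ whose zero fiber is the origin. Such a map is finite and surjective.
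\end{proof}

\begin{lemma}\label{lm:nonsimple}
For $k\ge1$, the locus in $\cM$ where $\dim\End E=k+1$ has codimension at least $k+2$.
\end{lemma}

\begin{proof}
The condition is invariant under tensoring with $\Pic^0C$. We may therefore work in the stack $\cM^+$ where only the degree is fixed, whose dimension is $-\chi(E,E)$. We estimate the dimension of the stack of pairs $(E,f)$ in which $f$ is a non-scalar endomorphism.

First consider a vector bundle on $\bX$ with a nilpotent endomorphism $f$. Filter it by the kernels of the powers of $f$, and let $G_j$ be the graded pieces. Let $\mathfrak p$ and $\mathfrak n$ be the bundles of endomorphisms that preserve and strictly lower the filtration, respectively. Deformations of the filtered bundle together with $f$ are governed by the complex $[f,-]\colon\mathfrak p\to\mathfrak n$. At the generic point of the curve, the centralizer of $f$ lies in $\mathfrak p$ and has dimension $\sum_j(\rk G_j)^2=\rk\mathfrak p-\rk\mathfrak n$. So the cokernel is torsion, and the second hypercohomology vanishes. The pairs of a given numerical type thus form a stack of dimension
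$$
-\chi(\mathfrak p)+\chi(\mathfrak n)=-\sum_j\chi(G_j,G_j).
$$

If $f$ has $s$ distinct eigenvalues, apply this to each generalized eigenbundle. We obtain graded pieces $G_1,\dots,G_t$ of ranks $r_1,\dots,r_t$, with $t\ge\max(s,2)$. By \eqref{eq:sym}, the corresponding stack of pairs has dimension
$$
s-\sum_j\chi(G_j,G_j)=\dim\cM^++s-e\sum_{j<l}r_jr_l.
$$
Now $\sum_{j<l}r_jr_l\ge(r-1)+(t-2)$, so $e\sum_{j<l}r_jr_l\ge t+1\ge s+1$. The pairs with non-scalar $f$ therefore have dimension at most $\dim\cM^+-1$. Their fibers over the locus in the statement have dimension $k+1$, and the lemma follows.
\end{proof}

\begin{proposition}\label{pr:functions}
If there is no unstable divisor, then $h^*\colon\bC[B]\to R(N)$ is an isomorphism. If there is one, then $R(N)$ has transcendence degree greater than $m$.
\end{proposition}

\begin{proof}
Suppose that there is no unstable divisor. A bundle with $\dim\End E=k+1$ carries a space of traceless Higgs fields of dimension $m+k$. The pairs $(E,\phi)$ with $E$ unstable thus form a stack of dimension at most $2m-2$: for $k=0$ this is the hypothesis, and for $k\ge1$ it is Lemma \ref{lm:nonsimple}. Pairs with smooth spectral curve have finite stabilizers. Hence the complement of $h^{-1}(b)$ in $P_b$ has codimension at least two for general $b$.

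An element of $R(N)$ is then constant on the general fiber, so it belongs to $\bC(B)$. Restricting it to a general cotangent space and using Lemma \ref{lm:verystable}, we see that it is integral over $\bC[B]$. It is therefore a polynomial.

Suppose that $Z$ is an unstable divisor. After an isogeny, $P_b$ maps to $\cM$ by means of a Poincar\'e bundle whose restrictions to the points $\tilde z_i$ are numerically trivial. The graded pieces of the flags pull back to these restrictions, and the inverse determinant of cohomology pulls back to the theta polarization. Since $\cO(Z)$ has positive level, its pull-back is ample. So the generic fiber of $h$ is quasi-affine, and carries a regular function transcendental over $\bC(B)$. Multiplying this function by a suitable polynomial on $B$ gives an element of $R(N)$.
\end{proof}

\section{Slices of the discriminant}\label{sc:discriminant}

Fix a general point $a=(s_2,\dots,s_{r-1})$, which is empty if $r=2$. Let $\Delta_a\subset B_r$ be the set of $s$ for which $\Sigma_{(a,s)}$ is singular, and put
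$$
q_a=y^r+s_2y^{r-2}+\dots+s_{r-1}y,
$$
so that $p_{(a,s)}=q_a+s$. For $r=2$ this means $q_a=y^2$.

The \emph{critical curve} $\partial q_a/\partial y=0$ is reduced and irreducible. For $r=2$ it is the zero section. For $r\ge3$ this follows from Eisenstein's criterion at $z_1$, since $s_{r-1}$ vanishes at no point of $D$ as a section of $L_{r-1}$. The $r-1$ critical values of $q_a$ over a general point of $C$ are distinct, because this is so for $y^r+s_{r-1}y$.

Let $\Pi$ be the projectivization of the space of affine functions on $B_r$, and let $o\in\Pi$ be the class of the constants. The points of $B_r$ correspond to the hyperplanes of $\Pi$ not passing through $o$. A point $x\in C\setminus D$ and a critical value $v$ of $q_a$ over $x$ give the point
$$
[\,s\mapsto s(x)+v\,]\in\Pi.
$$
Let $V_a\subset\Pi$ be the closure of the set of these points. It is an irreducible curve. Projection from $o$ maps it with degree $r-1$ onto $C$, embedded in $\bP(B_r^\vee)$ by $L_r$. In particular, $V_a$ is a line only if $r=2$ and $\dim B_r=2$. In every other case its dual variety $V_a^\vee$ is an irreducible hypersurface which is not a hyperplane.

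\begin{proposition}\label{pr:discriminant}
The components of $\Delta_a$ of codimension one are the hyperplanes $H_i=\{s\mid s(z_i)=0\}$ and, unless $V_a$ is a line, the hypersurface $V_a^\vee\cap B_r$. The monodromy of $H_1(P_b,\bQ)$ around each of them is a non-trivial transvection.
\end{proposition}

\begin{proof}
The singularities over $D$ account for the $H_i$. Any other singular point lies on the critical curve. Near a point of that curve where $\partial^2q_a/\partial y^2\ne0$, the Morse lemma with parameters brings the equation to the form
$$
\tilde y^2+v(x)+s(x)=0.
$$
This is singular exactly when $v+s$ has a multiple zero, that is, when the hyperplane $s$ is tangent to the corresponding branch of $V_a$. A singularity at one of the finitely many remaining points of the critical curve imposes two independent conditions on $s$, as $L_r$ is very ample. This proves the first assertion.

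At a general point of each component, the spectral curve has exactly one singular point, and it is a node. For $V_a^\vee$, this holds because a general tangent hyperplane touches $V_a$ at a single point, with contact of order two. For $H_i$, take a local coordinate $t$ at $z_i$ and trivialize $K_C(D)$ by $dt/t$. The quadratic part of the equation at $\tilde z_i$ is $c_1ty+c_2t^2$ with $c_1\ne0$ if $r\ge3$, and $y^2+c_2t^2$ with $c_2\ne0$ if $r=2$.

A spectral curve with just one node is irreducible by \eqref{eq:three}. Its vanishing cycle is therefore non-zero in homology, and is killed by $\pi_*$. The Picard--Lefschetz formula now gives the second assertion.
\end{proof}

\section{Isomorphisms of Hitchin bases}\label{sc:base}

Let $f\colon N\to N'$ be an isomorphism as in Theorem \ref{th:main}(1). We make no numerical assumption on $N'$, and mark the objects attached to it with a prime. Let $F\colon T^*N\to T^*N'$ be the cotangent lift of $f$.

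By Lemma \ref{lm:rho} and Proposition \ref{pr:existence}, we have $e(r-1)\ge3$ and $\cM$ has no unstable divisor. So $R(N')\cong R(N)=\bC[B]$. This ring has transcendence degree $m>0$ and no non-zero element of degree one. In particular, $N'$ has positive dimension and no vector fields, so $e'(r'-1)\ge3$ by Proposition \ref{pr:existence}. By Proposition \ref{pr:functions}, the stack $\cM'$ has no unstable divisor either.

Thus $F$ covers a $\bC^\times$-equivariant isomorphism $\psi\colon B\to B'$. Comparing the largest weights gives $r=r'$. A birational map between torsors under abelian varieties is an isomorphism. Hence $F$ extends to an isomorphism of families
\begin{equation}\label{eq:families}
P_b\xrightarrow{\ \sim\ }P'_{\psi(b)}
\end{equation}
over a dense open subset of $B^\circ$.

\begin{proposition}\label{pr:base}
There are an isomorphism $\sigma\colon(C,D)\to(C',D')$ and a number $\kappa\in\bC^\times$ such that
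$$
\psi(s_2,\dots,s_r)=(\kappa^2\sigma_*s_2,\dots,\kappa^r\sigma_*s_r).
$$
\end{proposition}

\begin{proof}
By homogeneity, the component of $\psi$ in $B'_k$ is the sum of a linear isomorphism $\psi_k(s_k)$ and a polynomial in $s_2,\dots,s_{k-1}$. In particular, for general $a$, the map $\psi$ restricts to an affine isomorphism from $\{a\}\times B_r$ to $\{a'\}\times B'_r$ with linear part $\psi_r$, where $a'$ is also general.

By \eqref{eq:families} and Proposition \ref{pr:discriminant}, this affine map matches the components of codimension one of $\Delta_a$ and $\Delta'_{a'}$: they are exactly the divisors with non-trivial monodromy. It must take the hyperplanes $H_i$ to the hyperplanes $H'_j$, and the remaining component to the remaining component. By biduality, the induced isomorphism $\Pi\to\Pi'$ takes $V_a$ to $V'_{a'}$ unless these are lines. It also takes $o$ to $o'$. Projecting from these points, we find that the isomorphism $\bP(B_r^\vee)\to\bP(B_r'^\vee)$ induced by $\psi_r$ takes $C$ to $C'$. When $V_a$ is a line this is automatic, since both curves fill their ambient lines. The matching of the hyperplanes shows that $D$ goes to $D'$.

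This defines $\sigma$. After composing $f$ with $\sigma^*$, we may assume that $(C',D')=(C,D)$ and that $\psi_r$ induces the identity on $C$. Then $\psi_r$ is multiplication by a constant $c$. For $r=2$ we are done, so let $r\ge3$.

The affine function $s'\mapsto s'(x)+v'$ attached to a point of $V'_{a'}$ pulls back to $s\mapsto c(s(x)+v)$, where $v$ is a critical value of $q_a$ over $x$. In other words, the critical values of $p_{\psi(b)}$ over $x$ are $c$ times those of $p_b$. Near a general point $(b,x)$, label the critical points $y_j$ and $y'_j$ so that
\begin{equation}\label{eq:values}
p_{\psi(b)}(y'_j)=c\,p_b(y_j),\qquad j=1,\dots,r-1.
\end{equation}
Differentiate this identity in the direction of a fixed non-zero element $\dot s\in B_{r-1}$. The last component of $\psi$ does not involve $s_{r-1}$, because $B$ has no coordinate of weight one. Since $y_j$ and $y'_j$ are critical points, we get
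$$
\psi_{r-1}(\dot s)(x)\,y'_j=c\,\dot s(x)\,y_j.
$$
So $y'_j=\kappa(x)y_j$, where $\kappa=c\,\dot s/\psi_{r-1}(\dot s)$ is a rational function on $C$ independent of $b$ and $j$.

A monic polynomial is determined by its critical points up to its constant term. Writing $\psi(b)=(s'_k)$, we conclude that $s'_k=\kappa^ks_k$ for $k<r$. Multiplication by $\kappa^{r-1}$ thus preserves the non-zero finite-dimensional space $B_{r-1}$, so $\kappa$ is constant. Now \eqref{eq:values} reads
$$
s'_r-\kappa^rs_r=(c-\kappa^r)\,p_b(y_j).
$$
The left side is independent of $j$, while the $r-1\ge2$ critical values are distinct. Hence $c=\kappa^r$ and $s'_r=\kappa^rs_r$.
\end{proof}

\section{Isomorphisms of moduli spaces}\label{sc:isom}

We keep the notation of Section \ref{sc:base}, and identify the two pointed curves by $\sigma$. The composition of $F$ with fiberwise multiplication by $\kappa^{-1}$ covers the identity of $B$. For general $b$, it gives an isomorphism $P_b\to P'_b$ between torsors under the same Prym variety. Let $u$ be its linear part. This is an automorphism of the family of Prym varieties over a dense open subset of $B^\circ$.

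\begin{lemma}\label{lm:sign}
One has $\kappa=\pm1$, and $u$ is multiplication by $\kappa$.
\end{lemma}

\begin{proof}
The map $F$ preserves the Liouville form, so $u^*[y]=\kappa^{-1}[y]$ by Lemma \ref{lm:liouville}. Since $u^*$ commutes with the Gauss--Manin connection, the same lemma shows that $u^*=\kappa^{-1}$ on all of $H^{1,0}(P_b)$. The only eigenvalues of $u$ on $H_1(P_b,\bC)$ are therefore $\kappa^{-1}$ and its complex conjugate.

On the other hand, $u$ commutes with the monodromy group, which contains a non-trivial transvection $T$ by Proposition \ref{pr:discriminant}. So $u$ preserves the image of $T-1$, a rational line. Being an automorphism of the integral homology, it acts on this line by $\pm1$. Hence $\kappa=\pm1$ and $u=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The second part and the final assertion follow from Lemma \ref{lm:rho} and Propositions \ref{pr:quiver} and \ref{pr:existence}. It remains to show that $f$ is basic.

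The cotangent lift of the duality sends $(E,\phi)$ to $(E^\vee,-\phi^t)$, and changes the sign of $\kappa$. So we may assume that $\kappa=1$. By Lemma \ref{lm:sign}, the map $F\colon P_\eta\to P'_\eta$ is then a translation by a $\bC(B)$-point of the Picard scheme of $\Sigma_\eta$. By Lemma \ref{lm:picard}, this point is $\varpi^*A$ for some $A\in\Pic\bX$. The projection formula gives $f(E)\cong A\otimes E$ for general $E\in N$.

After composing $f$ with the tensor product by $A^{-1}$, we may assume that $N$ and $N'$ come from two open subsets of the same stack $\cM$, and that $f$ is generically the identity. As $N'$ is separated, $f$ is the identity on the open subset $U\subset N$ of bundles that are stable for both systems of weights. The complement of $U$ has codimension at least two, since there is no unstable divisor for $N'$.

Let $\mathcal E$ and $\mathcal E'$ be universal bundles. Over $\bX\times U$, the bundles $\mathcal E$ and $(\mathrm{id}\times f)^*\mathcal E'$ differ by a line bundle on $U$, which extends to $N$. An isomorphism of vector bundles on a smooth stack extends across a closed subset of codimension two. Therefore $f(E)\cong E$ for every $E\in N$.
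\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:aut}]
By Theorem \ref{th:main}, the subgroup in the statement maps onto $\Aut N$. For $r=2$ the duality is not needed, since $E^\vee\cong E\otimes(\det E)^{-1}$.

Suppose that $(A,\sigma,\epsilon)$ acts trivially on $N$. Then its action $s_k\mapsto\epsilon^k\sigma_*s_k$ on $B$ is trivial. As $L_r$ is very ample, $\sigma$ is the identity. For $r\ge3$, both $B_{r-1}$ and $B_r$ are non-zero, so $\epsilon=1$. The cotangent lift is now the translation by $\varpi^*A$, and $A$ is trivial by Lemma \ref{lm:picard}.

Finally, $\Aut(C,D)$ is finite because $e>0$. Once $\sigma$ and $\epsilon$ are chosen, the condition on determinants fixes $A$ up to an $r$-torsion element of $\Pic\bX$. Hence $\Aut N$ is finite.
\end{proof}

\end{document}
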